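# Explicit Decompositions of PPT States of Rank at Most $m+n-2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every PPT state with local ranks $m,n$ and rank at most $m+n-2$ is decomposed into PPT summands by projections read off from the product vectors in its kernel. If the rank is at most $m+n-3$ and the kernel satisfies a genericity condition, the summands are pure product states. The PPT condition is then equivalent to separability, and the decomposition is unique. Without any genericity condition, we prove that an extreme PPT state of rank at most $m+n-2$ has the same rank as its partial transpose and is determined by its range. This settles the third part of a conjecture of Leinaas, Myrheim and Sollid, and a conjecture of Chen and Đoković. We also show that in odd prime dimension $p$, every PPT Bell-diagonal state of rank at most $2p-2$ is separable.

&nbsp;

Entanglement underlies teleportation, quantum key distribution and many other quantum protocols. Recognizing it in a mixed state is difficult, and even a state known to be unentangled seldom comes with a decomposition that shows this.

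A state $\rho$ on $A\otimes B$, not necessarily normalized, is separable if

$$\rho=\sum_k|z_k\rangle\langle z_k|,\qquad z_k=a_k\otimes b_k. \tag{1}$$

Its local ranks $m,n$ are the ranks of its reduced states, and we write $r$ for its rank. A separable state is PPT, that is, its partial transpose $\rho^\Gamma$ on $A$ is positive semidefinite [1]. The converse holds when $mn\le6$ [2]. It also holds at the lowest possible rank, by the following result of [3,4].

**(R)** *A PPT state has $r\ge\max(m,n)$. If equality holds, it is a sum of $r$ pure product states.*

Zhang, Huang, Li-Jost, Jing and Fei [5] worked out the PPT conditions and the decomposition (1) for a family of $n\otimes n$ states of rank $n$. Their states are circulant in the sense of [6].

Above rank $\max(m,n)$ one meets entangled extreme points of the set of PPT states. For $m,n>2$, Leinaas, Myrheim and Sollid [7] conjectured the following:

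1. Extreme states of rank $m+n-2$ exist.
2. There are none with $1<r<m+n-2$.
3. An extreme state of rank $m+n-2$ has a partial transpose of the same rank.

Chen and Đoković [8] analyzed rank $\max(m,n)+1$, proved part 1, and proved part 2 for $\min(m,n)\le4$. They further conjectured that an extreme state of rank $m+n-2$ is *strongly extreme*, meaning that no other normalized PPT state has the same range. They proved this and part 3 when the kernel contains finitely many product vectors. They left the general case open, and showed that extreme states outside their hypothesis exist. Recently Zhang and Zhu [9] obtained a decomposition theorem, and with it part 2, for real states with $\rho=\rho^\Gamma$. For those states part 3 is automatic.

In this paper we treat all complex PPT states with $r\le m+n-2$. Theorem 4 gives their decomposition and proves both part 3 and the conjecture of Chen and Đoković in full. Theorem 5 extends the separability criterion and the explicit decomposition of [5] from rank $n$ to rank $2n-3$, without any symmetry assumption. Theorem 6 treats Bell-diagonal states. We do not settle part 2 for complex states.

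We restrict $\rho$ to its local supports, so that $\dim A=m$ and $\dim B=n$. Inner products are linear in the second argument. Let $\rho$ be PPT, let $E$ and $F$ be the ranges of $\rho$ and $\rho^\Gamma$, and put

$$C(a,b)=\rho^{1/2}(a\otimes b)\in E,\qquad D(a,b)=(\rho^\Gamma)^{1/2}(\bar a\otimes b)\in F.$$

Then $\|C(a,b)\|=\|D(a,b)\|$. By polarization this is equivalent to

$$\langle C(a,b),C(a',b')\rangle=\langle D(a',b),D(a,b')\rangle. \tag{2}$$

We call $(C,D)$ a *PPT pair* whenever $C$ is bilinear on $A\times B$, $D$ is bilinear on $\bar A\times B$, and $\|C\|=\|D\|$. The Gram matrices of a nonzero pair are a PPT state and its partial transpose. Results about $\rho$ therefore apply to any such pair, after dividing $A$ and $B$ by the vectors on which $C$ vanishes identically. Restrictions of a pair are pairs, and $(D,C)$ is a pair on $\bar A\times B$.

Let $X\subseteq E$ and $Y\subseteq F$ be the Zariski closures of the images of $C$ and $D$. They are irreducible cones that span $E$ and $F$. The dimension of $X$ is the rank, at a generic point $(a,b)$, of the differential

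$$dC(u,v)=C(u,b)+C(a,v).$$

We first describe the set $Z\subset\mathbb PA\times\mathbb PB$ of product vectors in $\ker\rho$, which is the common zero set of $C$ and of $D$. Take two points $(a,b)$ and $(a',b')$ in the smooth locus of the cone over one irreducible component of $Z$. The function $D(a',b)$ is holomorphic in the first point, antiholomorphic in the second, and zero on the diagonal. Hence it vanishes identically. It follows that the components of $Z$ are products $\mathbb PV_j\times\mathbb PW_j$. The subspaces $V_j\otimes W_j$ are thus the maximal product subspaces of $\ker\rho$, and there are finitely many of them. For separable states this description appears in [8].

The subspaces $V_j$ and $W_j$ are nonzero and proper. Restricting $(C,D)$ gives pairs $(C_j',D_j')$ on $V_j\times(B/W_j)$ and $(C_j'',D_j'')$ on $(A/V_j)\times W_j$, both with full local ranks. Let $X_j',X_j''$ be the closures of the images of $C_j',C_j''$, and let $E_j',E_j''$ be their spans. For $v\in V_j$ and $w\in W_j$, equation (2) gives $\langle C(v,b),C(a,w)\rangle=0$. Hence

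$$E_j'\perp E_j''. \tag{3}$$

Letting $t\to0$ in

$$C(v+ta,\;b+t^{-1}w)=C(v,b)+C(a,w)+tC(a,b) \tag{4}$$

shows that $X$ contains $X_j'+X_j''\cong X_j'\times X_j''$.

The ranks of $\rho$ and $\rho^\Gamma$ may differ, but the following quantities do not.

**Theorem 1:** *Every PPT pair satisfies $\dim X=\dim Y$.*

**Proof:** Let $G\subset\mathbb PA\times\mathbb PB\times\mathbb PE$ be the closure of the graph of $C$. It has dimension $N=m+n-2$, and it is the blow-up of the ideal generated by the components of $C$. Its exceptional Cartier divisor $\Delta$ lies over $Z$ and has class $h_A+h_B-h_E$, where $h_A,h_B,h_E$ are the hyperplane classes [10].

First, we find the components of $\Delta$. For $V\subseteq A$ write $V^\circ=\{b:C(V,b)=0\}$, and define $W^\circ$ for $W\subseteq B$ in the same way. Given $([x],[y])\in Z$, set

$$W=x^\circ,\qquad V=W^\circ,\qquad \hat V=y^\circ,\qquad \hat W=\hat V^\circ .$$

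Both $V\otimes W$ and $\hat V\otimes\hat W$ are maximal product subspaces of the kernel. Moreover $x\in V\subseteq\hat V$ and $y\in\hat W\subseteq W$.

Fix complements of $\hat V$ in $A$ and of $W$ in $B$. Write $a=v+u$ and $b=w+s$, with $v\in\hat V$, $w\in W$, and $u,s$ in the complements. As $(a,b)\to(x,y)$,

$$C(a,b)=C(x,s)+C(v,w)+C(u,y)+o(\|u\|+\|s\|).$$

By (3), the three main terms are mutually orthogonal. The first is injective in $s$ and the third is injective in $u$. The fiber of $G$ over $([x],[y])$ therefore lies in the projectivization of the cone

$$C(x,B)\oplus\overline{C(\hat V\times W)}\oplus C(A,y).$$

Suppose $V\ne\hat V$. The middle cone has dimension at most $\dim(\hat V/V)+\dim(W/\hat W)-1$. The outer spaces have dimensions $n-\dim W$ and $m-\dim\hat V$. The point $([x],[y])$ varies in $\mathbb PV\times\mathbb P\hat W$. Adding these dimensions, we see that such points contribute a subset of $G$ of dimension at most $m+n-4=N-2$.

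Suppose instead that $V=\hat V=V_j$, as happens on a dense open subset of $\mathbb PV_j\times\mathbb PW_j$. Then $C(v,w)=0$, and the components of $C$ locally generate the ideal of the smooth subvariety $u=s=0$. Over this open set, $G$ is the ordinary blow-up of a smooth center.

Consequently $\Delta=\sum_j\Delta_j$ with all multiplicities equal to one. Here $\Delta_j$ is the closure of the set of points

$$([x],[y],[C(x,b)+C(a,y)]),\qquad x\in V_j,\ y\in W_j,\ a\in A,\ b\in B .$$

Second, we compute the multidegrees

$$\nu_C(i,l)=\int_G h_A^i\,h_B^l\,h_E^{N-i-l},\qquad i,l\ge0,$$

which we set equal to zero for $i+l>N$. For $i+l=N$ the value is $1$ if $i=m-1$, and $0$ otherwise.

Let $G',G''$ be the graph closures of $C_j',C_j''$, and let $h',h''$ be the hyperplane classes of their targets. Consider the bundle of lines in $\mathcal O(-h')\oplus\mathcal O(-h'')$ over $G'\times G''$. It maps birationally onto $\Delta_j$, because for generic $x$ and $y$ the vector $C(x,b)+C(a,y)$ determines $b$ modulo $W_j$ and $a$ modulo $V_j$.

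On this bundle, $h_A$ comes from $G'$, $h_B$ comes from $G''$, and $h_E$ is the class of $\mathcal O(1)$. The push-forward of $h_E^k$ to $G'\times G''$ is $\sum_{p+q=k-1}h'^{\,p}h''^{\,q}$ [10, Ch. 3]. Substituting $h_E=h_A+h_B-\Delta$ for one factor gives, for $i+l<N$,

$$\nu_C(i,l)=\nu_C(i+1,l)+\nu_C(i,l+1)-\sum_j\nu_{C_j'}(i,0)\,\nu_{C_j''}(0,l). \tag{5}$$

The maximal product subspaces for $D$ are the $\bar V_j\otimes W_j$, so $\nu_D$ satisfies (5) with $D_j',D_j''$ in place of $C_j',C_j''$. Induction on $m+n$, together with descending induction on $i+l$, gives $\nu_C=\nu_D$.

Finally, $h_E^k=0$ on $G$ for $k>\dim\mathbb PX$, while $h_A+h_B$ is ample on the fibers of $G\to\mathbb PX$. So $\dim\mathbb PX$ is the largest value of $N-i-l$ for which $\nu_C(i,l)\ne0$. The same holds for $Y$. ∎

For example, when $\rho=\sum_{k=1}^3|kk\rangle\langle kk|$, equation (5) gives $\nu(2,0)=1$, $\nu(1,1)=2$ and $\nu(1,0)=1+2-3=0$. A recursion of the same shape counts the realizations of Laman graphs [11].

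We call $j$ *tight* if $\dim X=\dim X_j'+\dim X_j''$, and we let $J$ be the set of tight indices. For $j\in J$, irreducibility of $X$ gives

$$X=X_j'+X_j'',\qquad E=E_j'\oplus E_j''.$$

By Theorem 1, the same indices are tight for $D$. For $j\in J$, let $P_j$ be the orthogonal projection of $E$ onto $E_j'$, and let $Q_j$ be the corresponding projection of $F$. We call these the *tight projections*.

Every state supported on $E$ has the form $\rho_M=\rho^{1/2}M\rho^{1/2}$ with $M\ge0$ on $E$. If $\rho_M$ is PPT, then (3), applied to $M^{1/2}C$, gives $ME_j''\perp E_j'$. Thus

$$\rho_M\text{ is PPT}\quad\Longrightarrow\quad MP_j=P_jM\ \text{ for all }j\in J. \tag{6}$$

In particular, if $\rho^{1/2}e$ is a product vector with $e\in E$, then $e$ is a common eigenvector of the $P_j$. To go in the opposite direction we need a lemma.

**Lemma:** *Let $\ell$ be a bilinear form that vanishes on $V_j\times W_j$ for all $j\in J$. Then the closure $\tilde X$ of the image of $(C,\ell)$ has dimension $\dim X$. Near a generic $(a,b)$ we have $\ell=\phi\circ C$, where $\phi$ is a holomorphic germ on $X$ at $e=C(a,b)$. For each $j\in J$ this germ splits as*

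$$\phi(e'+e'')=\phi_j'(e')+\phi_j''(e''),\qquad e'\in X_j',\ e''\in X_j''. \tag{7}$$

*One may take $\phi_j'=0$ if $\ell$ vanishes on $V_j\times B$, and $\phi_j''=0$ if $\ell$ vanishes on $A\times W_j$.*

**Proof:** The image of $\Delta_j$ in $\mathbb PX$ is $\mathbb P(X_j'+X_j'')$, which is a proper subset unless $j$ is tight. Fix a nonzero linear form $\lambda$ on $E$. Remove from $\mathbb PX$ the hyperplane $\lambda=0$ and the images of the non-tight $\Delta_j$.

Over the remaining open set, $\lambda\circ C$ vanishes only along $\Delta$, and to order one along each $\Delta_j$. Since $\ell$ vanishes along the tight $\Delta_j$, the function $\ell/(\lambda\circ C)$ is regular on the part of the normalization of $G$ above this open set. The fibers are complete, so the function takes finitely many values on each. Hence $\dim\tilde X=\dim X$, and near a generic point $\tilde X$ is the graph of a germ $\phi$.

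For $j\in J$, let $\tilde X_j'$ and $\tilde X_j''$ be the closures of the images of $V_j\times B$ and $A\times W_j$ under $(C,\ell)$. Identity (4) also holds for $(C,\ell)$, so $\tilde X\supseteq\tilde X_j'+\tilde X_j''$. This sum projects onto a dense subset of $X$, and it is therefore dense in $\tilde X$.

If $\dim\tilde X_j'>\dim X_j'$, then $\tilde X_j'=X_j'\times\mathbb C$ and hence $\tilde X=X\times\mathbb C$, which is impossible. The same applies to $\tilde X_j''$. Both are thus generically graphs of germs $\phi_j'$ and $\phi_j''$. This gives (7) and the last assertion. ∎

If $J$ were empty, the Lemma would make every bilinear form algebraic over the function field of $X$, so that $\dim X=m+n-1$. Therefore **$J$ is nonempty whenever $r\le m+n-2$.**

At a generic point, the tangent space $T=T_eX$ is the image of $dC$. It contains $e$. It is invariant under every $P_j$, because $X=X_j'+X_j''$.

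For $\chi:J\to\{0,1\}$, define the joint eigenspace

$$E_\chi=\{e\in E:\ P_je=\chi(j)e\ \text{ for all }j\in J\},$$

and define $F_\chi$ from the $Q_j$ in the same way. Let $\Pi_\chi$ and $\Pi_\chi'$ be the orthogonal projections onto these spaces, and put

$$\rho_\chi=\rho^{1/2}\,\Pi_\chi\,\rho^{1/2}.$$

**Theorem 2:** *For every $\chi$, $(\Pi_\chi C,\Pi_\chi'D)$ is a PPT pair. If $\rho_\chi\ne0$ has local ranks $m_\chi,n_\chi$, then its rank is at least $m_\chi+n_\chi-1$.*

**Proof:** Put

$$K=\sum_{\chi(j)=0}V_j,\qquad L=\sum_{\chi(j)=1}W_j.$$

Both $\Pi_\chi C$ and $\Pi_\chi'D$ vanish on $K\times B$ and on $A\times L$. If $K=A$ or $L=B$, both maps are zero. So assume $K\ne A$ and $L\ne B$.

Let $\ell$ be any bilinear form on $(A/K)\times(B/L)$. The Lemma applies to it, and at a generic $(a,b)$ it gives $d\phi\circ P_j=\chi(j)\,d\phi$ on $T$. Hence $d\phi=d\phi\circ\Pi_\chi$ on $T$. Letting $\ell$ run through a basis, we obtain

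$$\Pi_\chi\,dC(u,v)=0\quad\Longrightarrow\quad u\otimes b+a\otimes v=0\ \text{ in }(A/K)\otimes(B/L). \tag{8}$$

The rank of $\Pi_\chi\,dC$ is therefore at least $\dim(A/K)+\dim(B/L)-1$. This proves the rank bound. It also shows that $E_\chi\ne0$, and likewise $F_\chi\ne0$.

Next, fix a generic $(a,b)$ and set $A_0=K+\mathbb Ca$ and $B_0=L+\mathbb Cb$. Write $C_0=(1-\Pi_\chi)C$ and $D_0=(1-\Pi_\chi')D$. Since $0\ne\Pi_\chi e\in T$, there is a $(u,v)$ with $dC(u,v)=\Pi_\chi e$. We also have $dC(a,0)=e$. Applying (8) to $(u-a,v)$ shows that $u\in A_0$ and $v\in B_0$.

Thus $(u,v)$ is tangent to $A_0\times B_0$, and it is annihilated by $dC_0$ but not by $dC$. The same holds at all nearby points of $A_0\times B_0$, since they determine the same subspaces $A_0$ and $B_0$. Hence

$$\dim\overline{C_0(A_0\times B_0)}<\dim\overline{C(A_0\times B_0)}. \tag{9}$$

Let $\alpha$ and $\beta$ be the linear forms on $A_0$ and $B_0$ that vanish on $K$ and $L$ and satisfy $\alpha(a)=\beta(b)=1$. Put $c=\|\Pi_\chi C(a,b)\|^2$ and $c'=\|\Pi_\chi'D(a,b)\|^2$. On $A_0\times B_0$ we have

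$$\|C_0\|^2+c\,|\alpha\beta|^2=\|D_0\|^2+c'\,|\alpha\beta|^2.$$

Suppose $c<c'$. Then

$$\big(C_0,\ D_0\oplus\sqrt{c'-c}\;\bar\alpha\beta\big)$$

is a PPT pair on $A_0\times B_0$. Its second member differs from the restriction of $D$ by an invertible linear map. Applying Theorem 1 to this pair and to the restriction of $(C,D)$ gives equality in (9), a contradiction.

Exchanging $C$ and $D$ rules out $c>c'$. So $c=c'$ at generic points, and by continuity at all points. ∎

It remains to treat the part of $E$ that contains no common eigenvector.

**Theorem 3:** *Suppose that $J\ne\emptyset$ and that the $P_j$ have no common eigenvector. Then $\operatorname{rank}\rho^\Gamma=r$. For $M\ge0$ on $E$, the state $\rho_M$ is PPT if and only if $M$ commutes with every $P_j$. In that case $\operatorname{rank}\rho_M^\Gamma=\operatorname{rank}M$.*

**Proof:** First, we show that $X=E$ and that every form $\ell$ as in the Lemma is a linear function of $C$.

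Near a generic point, $\tilde X$ is the graph of a holomorphic map $g$ from an open subset of $T$ to $T^\perp\oplus\mathbb C$. This map is homogeneous of degree one. By $X=X_j'+X_j''$ and (7), $g(x)$ is the sum of a function of $P_jx$ and a function of $(1-P_j)x$, for every $j\in J$. At any point, its third derivative $\tau$ therefore satisfies

$$\tau(P_jx,y,z)=\tau(x,P_jy,z).$$

We use the argument behind the commutativity of the center of a cubic form [12]. Since $\tau$ is symmetric,

$$\tau(P_iP_jx,y,z)=\tau(x,P_iy,P_jz)=\tau(P_jP_ix,y,z).$$

The subspace $R=\{x\in T:\tau(x,\cdot,\cdot)=0\}$ is thus invariant under the $P_j$ and contains the images in $T$ of all their commutators. The $P_j$ therefore commute on the orthogonal complement of $R$ in $T$. As they have no common eigenvector, $R=T$ and $\tau=0$.

Euler's identity gives $g''=-\tau(x,\cdot,\cdot)=0$ at each point $x$, so $g$ is linear. Hence $\tilde X$ is a linear space. It follows that $X=E$ and that $\ell$ is linear in $C$. The latter means that the $V_j\otimes W_j$ with $j\in J$ span $\ker\rho$.

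By Theorem 2, the $Q_j$ have no common eigenvector either. So $Y=F$, and the $\bar V_j\otimes W_j$ with $j\in J$ span $\ker\rho^\Gamma$. Theorem 1 now gives $\dim E=\dim F$.

Second, let $M$ be Hermitian and commute with the $P_j$. For $v\in V_j$ and $w\in W_j$,

$$\langle\bar a\otimes b|\rho_M^\Gamma|\bar v\otimes w\rangle=\langle C(v,b),MC(a,w)\rangle=0.$$

Thus $\rho_M^\Gamma$ annihilates $\ker\rho^\Gamma$, which is the condition in the extremality test of [13]. We may write

$$\rho_M^\Gamma=(\rho^\Gamma)^{1/2}M'(\rho^\Gamma)^{1/2}$$

with $M'$ Hermitian on $F$. The map $M\mapsto M'$ is linear and preserves the identity.

If both $M\ge0$ and $M'\ge0$, then $(M^{1/2}C,\,M'^{1/2}D)$ is a PPT pair. Its images are dense in the ranges of $M$ and $M'$, so Theorem 1 gives $\operatorname{rank}M=\operatorname{rank}M'$.

Suppose now that $M\ge0$ but $M'$ has least eigenvalue $-t<0$. Then $M+t$ is positive definite, while $M'+t$ is positive semidefinite and singular. This contradicts the equality of ranks just proved. Hence $M'\ge0$, and $\rho_M$ is PPT. The converse is (6). ∎

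We can now assemble the decomposition.

**Theorem 4:** *Let $\rho$ be a PPT state with local ranks $m,n$ and rank $r\le m+n-2$. Then*

$$\rho=\sum_\chi\rho_\chi+\sum_k\sigma_k, \tag{10}$$

*where the first sum runs over the nonzero joint eigenspaces of the tight projections. All summands are PPT. Their ranks add up to $r$, and the ranks of their partial transposes add up to $\operatorname{rank}\rho^\Gamma$. Moreover:*

*(a) Each $\rho_\chi$ has rank at least $m_\chi+n_\chi-1$.*

*(b) Each $\sigma_k$ is entangled and has the same rank as $\sigma_k^\Gamma$. Its multiples are the only PPT states supported on its range.*

*(c) The state $\rho$ is separable if and only if the $P_j$ commute and every $\rho_\chi$ is separable. If $E$ is the sum of one-dimensional joint eigenspaces, with unit vectors $e_1,\dots,e_r$, then*

$$\rho=\sum_{k=1}^r|z_k\rangle\langle z_k|,\qquad z_k=\rho^{1/2}e_k, \tag{11}$$

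*is the unique decomposition of $\rho$ into distinct pure product states.*

*(d) If $\rho$ is extreme, then $\operatorname{rank}\rho^\Gamma=r$, the state is strongly extreme, and its range contains no product vector.*

**Proof:** Put $\Pi=1-\sum_\chi\Pi_\chi$ and $\Pi'=1-\sum_\chi\Pi_\chi'$. By Theorem 2, the $\rho_\chi$ are PPT and satisfy (a), and $(\Pi C,\Pi'D)$ is a PPT pair. If $\Pi=0$, there are no terms $\sigma_k$. Assume $\Pi\ne0$.

We claim that each $P_j$ which is not scalar on $\Pi E$ restricts to a tight projection of this pair. Enlarge $V_j\times W_j$ to a maximal product $V\times W$ on which $\Pi C$ vanishes. The spans of $\Pi C(V\times B)$ and $\Pi C(A\times W)$ are orthogonal by (3). They contain the nonzero spaces $P_j\Pi E$ and $(1-P_j)\Pi E$, so they equal them. Applying $\Pi$ to $X=X_j'+X_j''$ shows that $V\times W$ is tight, which proves the claim.

The $P_j$ have no common eigenvector in $\Pi E$, so Theorem 3 applies to $(\Pi C,\Pi'D)$. Split $\Pi E$ orthogonally into subspaces that are irreducible under the tight projections of this pair. Let $\Pi_k$ project onto the $k$-th subspace, and set

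$$\sigma_k=\rho^{1/2}\Pi_k\rho^{1/2}.$$

By Theorem 3, $\sigma_k$ is PPT and has the same rank as $\sigma_k^\Gamma$. By (6) and Schur's lemma, every PPT state supported on its range is a multiple of it. Its rank is at least two, so its range contains no product vector and it is entangled. This proves (10) and (b).

The ranks of the summands add because the projections are mutually orthogonal. The same holds for the partial transposes, since $\operatorname{rank}\rho_\chi^\Gamma=\dim F_\chi$ and $\dim\Pi'F=\dim\Pi E$.

For (c), suppose $\rho$ has a decomposition (1), and write $z_k=\rho^{1/2}e_k$ with $e_k\in E$. Then $\sum_k|e_k\rangle\langle e_k|=1$, and each $e_k$ lies in some $E_\chi$ by (6). Hence $\Pi=0$, the $P_j$ commute, and (1) refines (10). Conversely, if the $P_j$ commute, then $\rho=\sum_\chi\rho_\chi$. A PPT state of rank one is a pure product state by (R). This gives (11) and its uniqueness.

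For (d), extremality leaves a single summand in (10), because the ranks add. By (a) and $r\le m+n-2$, that summand is not a $\rho_\chi$. So (b) applies. ∎

At $r=m+n-2$, statement (d) is part 3 of the conjecture in [7] together with the conjecture in [8].

We turn to a class in which the PPT condition decides separability. The set $Z$ is cut out by $r$ equations. Hence, for $r\le m+n-2$, it is nonempty and each component has dimension at least $m+n-2-r$. For a generic kernel this dimension is exact, and the hypothesis of the next theorem holds.

**Theorem 5:** *Let $\rho$ have local ranks $m,n$ and rank $r\le m+n-3$. Suppose that $\ker\rho$ contains no nonzero subspace $V\otimes W$ with $\dim V+\dim W>m+n-r$. Then $\rho$ is separable if and only if it is PPT. In that case all joint eigenspaces are one-dimensional, and $\rho$ has the unique decomposition (11).*

**Proof:** Let $\rho$ be PPT. The hypothesis and the dimension bound give $\dim V_j+\dim W_j=m+n-r\ge3$ for every $j$.

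For generic $x\in V_j$ and $y\in W_j$, the orthogonal spaces $C(x,B)$ and $C(A,y)$ have dimensions $n-\dim W_j$ and $m-\dim V_j$. These add up to $r$. So the two spaces equal $E_j'$ and $E_j''$, and every $j$ is tight.

Exchanging the parties if necessary, choose $j$ with $\dim V_j\ge2$. By (R), on $V_j\times B$ we may write

$$C(v,b)=\sum_i\alpha_i(v)\beta_i(b)\,e_i,\qquad D(v,b)=\sum_i\overline{\alpha_i(v)}\,\beta_i(b)\,f_i.$$

Here the $e_i$ form an orthonormal basis of $E_j'$, the $f_i$ are orthonormal, and the $\beta_i$ form a basis of $(B/W_j)^*$. Choose $b_i\in B$ dual to the $\beta_i$.

The subspace $(\ker\alpha_i)\otimes(W_j+\mathbb Cb_i)$ lies in $\ker\rho$. The dimensions of its factors add up to $m+n-r$, so it is maximal. Call its index $j'$. By maximality, no $\alpha_k$ with $k\ne i$ vanishes on $\ker\alpha_i$. Consequently

$$P_j-P_{j'}=|e_i\rangle\langle e_i|. \tag{12}$$

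Likewise, (3) for $D$ and $j'$ gives $D(A,b_i)\perp f_k$ for $k\ne i$. Choose $v\in V_j$ with $\alpha_i(v)=1$. Then $C(v,b_i)=e_i$, and (2) yields

$$\langle e_i,C(a,b)\rangle=\langle D(a,b_i),D(v,b)\rangle=\langle D(a,b_i),f_i\rangle\,\beta_i(b).$$

Thus $\rho^{1/2}e_i$ is a product vector, and $e_i$ is a common eigenvector by (6). By (12), its joint eigenspace is $\mathbb Ce_i$. So $E_j'$ is a sum of one-dimensional joint eigenspaces.

Since $\dim W_{j'}\ge2$, the same argument with the parties exchanged applies to $E_{j'}''$. This space contains $E_j''$, so the two spaces together span $E$. Theorem 4(c) completes the proof. ∎

For example, a PPT state of the family in [5] is a sum of $n$ product states whose factors are linearly independent on each side. It therefore satisfies the hypothesis of Theorem 5 for $n\ge3$. Its decomposition is unique: the free parameter noted in [5] only changes a common phase of the vectors. Sums of $r$ product states in general position satisfy the hypothesis at every rank from $\max(m,n)$ to $m+n-3$.

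Neither assumption of Theorem 5 can be omitted. The entangled $3\otimes3$ PPT states of rank four [14] have only six product vectors in their kernel [8], so they satisfy the kernel condition at $r=m+n-2$. Adding $|44\rangle\langle44|$ to one of them gives an entangled PPT state with $r=m+n-3$.

For Bell-diagonal states, which are circulant, no condition on the kernel is needed. Let $p$ be an odd prime and $\omega=e^{2\pi i/p}$. For $g=(s,t)\in\mathbb Z_p^2$, define

$$U_g|k\rangle=\omega^{tk}|k+s\rangle,\qquad \Phi_g=p^{-1/2}\sum_kU_g|k\rangle\otimes|k\rangle .$$

A Bell-diagonal state is a mixture of the $|\Phi_g\rangle\langle\Phi_g|$. Equivalently, it commutes with all the operators $R_g=U_g\otimes\bar U_g$. Its local ranks are both $p$.

For $h\ne0$, each eigenspace of $R_h$ is spanned by the $\Phi_g$ with $g$ on one affine line parallel to $h$. The eigenspace also has an orthonormal product basis, formed from eigenvectors of $U_h$ and $\bar U_h$. The uniform mixture over an affine line is therefore separable.

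**Theorem 6:** *For a Bell-diagonal state on $\mathbb C^p\otimes\mathbb C^p$ of rank at most $2p-2$, the following are equivalent: it is PPT; it is separable; it is the uniform mixture over an affine line of $\mathbb Z_p^2$.*

**Proof:** We only need to show that a PPT state $\rho$ of this kind is a uniform mixture over a line.

The operator $\rho^\Gamma$ commutes with all the $\bar U_g\otimes\bar U_g$. For $g=(1,0)$ and $g=(0,1)$, these two operators commute up to a primitive $p$-th root of unity. Hence $p$ divides $\operatorname{rank}\rho^\Gamma$.

If the $P_j$ had no common eigenvector, Theorem 3 would give $p\mid r$, and so $r=p$. By (R) the range would contain a product vector, contradicting (6). So some $E_\chi$ is nonzero.

The $R_g$ permute the tight projections by conjugation, so they permute the joint eigenspaces. If they fixed $E_\chi$, then $\rho_\chi$ would be Bell-diagonal. Its rank would then be at least $2p-1$ by Theorem 2, which is too large. The orbit of $E_\chi$ therefore has $p$ or $p^2$ members. Since $r<2p$, it has $p$ members, each of dimension one.

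Thus $\rho_\chi=|z\rangle\langle z|$, where $z$ is a product eigenvector of some $R_h$ with $h\ne0$. Its two factors are eigenvectors of $U_h$ and $\bar U_h$. The orbit of $\rho_\chi$ consequently sums to a multiple of the projection onto an eigenspace of $R_h$.

By (10), the remainder is PPT, Bell-diagonal, and of rank at most $p-2$. By (R) it must vanish. ∎

A PPT Bell-diagonal state therefore has rank $p$ or rank at least $2p-1$. This gap is sharp, because a mixture over two intersecting lines has rank $2p-1$.

In summary, the product vectors in the kernel determine the explicit decomposition (10) of every PPT state of rank at most $m+n-2$. It yields separable decompositions for a class reaching rank $m+n-3$, and it shows that extreme states of rank at most $m+n-2$ are strongly extreme and have the same rank as their partial transposes. Part 2 of the conjecture in [7] remains open for complex states. By Theorems 3 and 4, it is equivalent to the statement that the tight projections never act irreducibly when $r\le m+n-3$.
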